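\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openquestion}{Open Question}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\Elig}{\textsc{Interval Scheduling on Eligible Machines}}
\newcommand{\Unrel}{\textsc{Interval Scheduling on Unrelated Machines}}
\newcommand{\UElig}{\textsc{Unweighted Interval Scheduling on Eligible Machines}}
\newcommand{\UUnrel}{\textsc{Unweighted Interval Scheduling on Unrelated Machines}}
\newcommand{\MCC}{\textsc{Multicolored Clique}}
\title{A Short Proof of the Hardness of\\ Interval Scheduling on Eligible Machines}
\author{Claude}
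\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that \Elig\ is strongly W[1]-hard when parameterized by
the number $m$ of machines, a theorem of Hermelin, Itzhaki, Molter, and Shabtay
[IPEC 2022]. In this problem, every job comes with a fixed time interval, a
weight, and a set of machines that may process it, and one seeks a conflict-free
schedule of maximum weight. Like the original proof, ours reduces directly from
\MCC. It uses just one machine per color, and the weight of each job is its
length. The only thing to verify is that a machine that is never idle has no
choice after its first job.

A variation of the construction shows that the problem stays W[1]-hard when all
weights are one, on eligible as well as on unrelated machines. This answers a
question raised by the same authors and also reproves their NP-completeness
result for the unweighted problem on unrelated machines.
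\end{abstract}

\section{Introduction}

In \emph{interval scheduling}, the time at which a job would be processed is part
of the input. What remains to be decided is which jobs to accept and which
machines to give them to, so that no machine receives two overlapping jobs and
the accepted jobs have maximum total weight. The model describes
\emph{just-in-time} production, where a job is of value only if it ends precisely
at its deadline; see Kolen et al.~\cite{KLPS07} for a survey.

On identical machines, the problem can be solved in polynomial time~\cite{AS87}.
This changes in \Elig, where every job specifies the machines that are able to
process it. For this problem, Arkin and Silverberg~\cite{AS87} proved NP-hardness
and gave an algorithm that runs in $n^{O(m)}$ time for $n$ jobs and $m$ machines.
Whether $m$ can be removed from the exponent was Open Problem~8 in the list of
Mnich and van Bevern~\cite{MvB18}. Hermelin, Itzhaki, Molter, and
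Shabtay~\cite{HIMS22,HIMS24} settled it with the following theorem, of which we
give a new proof.

\begin{theorem}\label{thm:main}
Parameterized by the number $m$ of machines, \Elig\ is strongly W[1]-hard. This
holds even if the weight of every job equals its processing time.
\end{theorem}

The only earlier proof known to us is that of Hermelin et al.\footnote{Our
comparisons, and the numbering of their open questions, refer to the arXiv
version of~\cite{HIMS22}.} It encodes a \MCC\ instance with $k$ colors by
$\binom k2$ machines that select edges and one further machine that checks the
selection. Three scales of weights are superimposed, and the analysis peels them
off one at a time. We start from the same problem, but let $k$ machines select
vertices. Each vertex is represented by a sequence of jobs that fills the whole
time horizon, and two such sequences share a job exactly if the two vertices are
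incompatible. The rule that a job is processed at most once then does all the
checking. Neither a validation machine nor a hierarchy of weights is needed.

In \Unrel, all machines are eligible, but the processing time of a job varies
with the machine. Sung and Vlach~\cite{SV05} extended the $n^{O(m)}$ algorithm to
this setting. As in~\cite{HIMS22}, the hardness carries over.

\begin{corollary}\label{cor:unrelated}
Parameterized by the number $m$ of machines, \Unrel\ is strongly W[1]-hard.
\end{corollary}

The second result of Hermelin et al.~\cite{HIMS22} is that \UUnrel\ is
NP-complete, which was also shown by B\"ohmov\'a et al.~\cite{BDMW13}. Their
Open Question~2 asks for the parameterized complexity of this problem with
respect to $m$. A variation of our construction gives the answer.

\begin{theorem}\label{thm:unweighted}
\UElig\ and \UUnrel\ are NP-complete, and they are strongly W[1]-hard when
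parameterized by the number $m$ of machines.
\end{theorem}

To our knowledge, the W[1]-hardness in Theorem~\ref{thm:unweighted} is new. The
NP-completeness is not: on eligible machines it follows from the hardness of
precoloring extension on interval graphs~\cite{BHT92}.

Several ideas that we use have appeared before. Weights that grow with the length
of a job already serve to make jobs abut on the edge selection machines
of~\cite{HIMS22}, and the dummy jobs in our proof of
Corollary~\ref{cor:unrelated} also come from that paper. A machine that is never
idle traces a path whose vertices are time points and whose arcs are jobs.
Theorem~\ref{thm:main} is therefore a close relative of Slivkins'
theorem~\cite{Sli10} that finding edge-disjoint paths in acyclic digraphs is
W[1]-hard. This correspondence between arcs and intervals was used for coloring
problems by Marx~\cite{Mar06} and by Beisegel et al.~\cite{BCKMMS24}. For
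Theorem~\ref{thm:unweighted}, we let the choice of a machine drift in one
direction and repeat the instance until the drift must pause. This device is
known from Lokshtanov, Marx, and Saurabh~\cite{LMS18}, and Heeger and
Molter~\cite{HM25} applied it to time offsets of machines in another scheduling
problem. Our proofs invoke none of these results. They rely only on the hardness
of \MCC.

Section~\ref{sec:setting} fixes the notation. Theorem~\ref{thm:main} and
Corollary~\ref{cor:unrelated} are proved in Section~\ref{sec:main}, and
Theorem~\ref{thm:unweighted} in Section~\ref{sec:unweighted}.
Section~\ref{sec:conclusion} closes with open questions.

\section{Problem Setting}\label{sec:setting}

An instance of \Elig\ consists of machines $1,\dots,m$, a set of jobs, and a
target weight $W$. A job $j$ has positive integers $p_j\le d_j$ and $w_j$, its
\emph{processing time}, \emph{deadline}, and \emph{weight}, and a set $M_j$ of
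\emph{eligible machines}. We specify $p_j$ and $d_j$ through the
\emph{interval} $(d_j-p_j,d_j]$ of the job, and we say that $j$ \emph{starts} at
$d_j-p_j$. A \emph{feasible schedule} assigns some of the jobs to one eligible
machine each, such that the jobs on any one machine have pairwise disjoint
intervals. The question is whether there is a feasible schedule whose assigned
jobs have total weight at least $W$.

In \Unrel, every job is eligible everywhere, and its interval on machine $i$ is
$(d_j-p_{i,j},d_j]$ for a given processing time $p_{i,j}$. In the
\textsc{Unweighted} version of either problem, all weights are one. A problem is
\emph{strongly} W[1]-hard if it is W[1]-hard with all numbers written in unary.

In \MCC, the input is a $k$-partite graph $G$ with vertex set
$V=V_1\uplus\dots\uplus V_k$, whose parts are called \emph{colors}, and the
question is whether $G$ has a clique of size $k$. The problem is NP-hard, and it
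is W[1]-hard with respect to $k$~\cite{FHRV09}. By a \emph{non-edge} we mean a
pair of non-adjacent vertices \emph{of different colors}. Thus, a clique of size
$k$ is a choice of $v_1\in V_1,\dots,v_k\in V_k$ no two of which form a non-edge.

\section{W[1]-Hardness of \Elig}\label{sec:main}

We prove Theorem~\ref{thm:main} by the following reduction from \MCC, which is
illustrated in Figure~\ref{fig:tracks}.

\begin{construction}\label{con:main}
Let $f_1,\dots,f_q$ be the non-edges of $G$, and let $T=2q+1$. There are $k$
machines and two kinds of jobs.
\begin{itemize}
\item Each non-edge $f_t$ has a \emph{non-edge job} with interval $(2t-1,2t]$,
  eligible on all machines.
\item Each vertex $v\in V_i$ has \emph{vertex jobs}, eligible only on machine
  $i$, that fill the gaps between the jobs of its non-edges. That is, if $v$ lies
  in the non-edges with indices $t_1<\dots<t_r$, then its vertex jobs have the
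  intervals
  \[
    (0,\,2t_1-1],\quad (2t_1,\,2t_2-1],\quad\dots,\quad(2t_r,\,T].
  \]
  For $r=0$, this is the single interval $(0,T]$.
\end{itemize}
The weight of each job is its processing time, and the target weight is $W=kT$.
\end{construction}

The \emph{track} of a vertex $v$ consists of its vertex jobs and the jobs of the
non-edges that contain $v$. The intervals of a track partition $(0,T]$, and the
tracks of two distinct vertices share a job if and only if these vertices form a
non-edge.

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.4,yscale=0.7]
  \foreach \row/\lft/\rgt in
    {4/0/1,4/2/5,4/6/7,3/0/3,3/4/7,2/0/1,2/2/3,2/4/7,1/0/5,1/6/7}
    {\draw (\lft,\row-0.35) rectangle (\rgt,\row+0.35);}
  \foreach \row/\idx in {4/1,4/3,3/2,2/1,2/2,1/3}
    {\draw[fill=gray!30] (2*\idx-1,\row-0.35) rectangle (2*\idx,\row+0.35);
     \node at (2*\idx-0.5,\row) {\small $f_{\idx}$};}
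  \foreach \row/\lab in {4/a,3/b,2/c,1/d}
    {\node[left] at (-0.1,\row) {$\lab$};}
  \draw[->] (0,0.2) -- (7.3,0.2);
  \foreach \tick in {0,...,7}
    {\draw (\tick,0.3) -- (\tick,0.1) node[below] {\small $\tick$};}
\end{tikzpicture}
\caption{The tracks for $V_1=\{a,b\}$, $V_2=\{c,d\}$, and the non-edges
$f_1=\{a,c\}$, $f_2=\{b,c\}$, $f_3=\{a,d\}$. White boxes are vertex jobs. Gray
boxes with the same label are one and the same job. Machine~1 can process the
track of $b$ while machine~2 processes the track of $d$.}
\label{fig:tracks}
\end{figure}

We begin by turning a clique into a schedule.

\begin{lemma}\label{lem:forward}
If $G$ has a clique of size $k$, then the instance of
Construction~\ref{con:main} has a feasible schedule of weight $kT$.
\end{lemma}

\begin{proof}
Let $v_1\in V_1,\dots,v_k\in V_k$ form a clique. Their tracks share no job, so we
can assign the track of $v_i$ to machine $i$ for every $i$. This is feasible, and
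each machine receives weight $T$.
\end{proof}

For the converse, we observe that a machine cannot leave a track without
becoming idle.

\begin{observation}\label{obs:track}
If, in a feasible schedule, the jobs on machine $i$ cover $(0,T]$, then they form
the track of a vertex $v\in V_i$.
\end{observation}

\begin{proof}
The first job on machine $i$ starts at $0$, so it is the first job in the track
of some $v\in V_i$. Suppose that the machine has followed this track up to the
end of a job at time $s<T$. Its next job starts at $s$, and so does the next job
of the track. These two jobs coincide, because only one job eligible on machine
$i$ starts at $s$:
\begin{itemize}
\item If $s=2t-1$, then only the job of $f_t$ starts at $s$.
\item If $s=2t$, then exactly two jobs start at $s$, one vertex job for each
  vertex of $f_t$. These vertices differ in color, so at most one of the two jobs
  is eligible on machine $i$.
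\end{itemize}
By induction, the machine follows the track of $v$ until time $T$.
\end{proof}

\begin{lemma}\label{lem:backward}
If the instance of Construction~\ref{con:main} has a feasible schedule of weight
at least $kT$, then $G$ has a clique of size $k$.
\end{lemma}

\begin{proof}
The weight on a machine is the total length of disjoint subintervals of $(0,T]$.
To reach $kT$, the jobs on every machine must therefore cover $(0,T]$. By
Observation~\ref{obs:track}, each machine $i$ processes the track of a vertex
$v_i\in V_i$. No job is assigned to two machines, so no two of $v_1,\dots,v_k$
form a non-edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construction~\ref{con:main} takes polynomial time and produces $m=k$ machines and
$|V|+3q$ jobs, whose processing times, deadlines, and weights are at most $2q+1$.
It is correct by Lemmas~\ref{lem:forward} and~\ref{lem:backward}.
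\end{proof}

It remains to pass from eligible to unrelated machines.

\begin{proof}[Proof of Corollary~\ref{cor:unrelated}]
Take an instance of \Elig\ with largest weight $w$, and shift all intervals one
unit to the right. Each job keeps its shifted interval on its eligible machines.
On all other machines, extend this interval to the left so that it starts at $0$.
Add $m$ dummy jobs of weight $w$ that have the interval $(0,1]$ on every machine.

This raises the optimum by exactly $mw$. Indeed, any feasible schedule of the old
instance leaves room for one dummy job per machine. Conversely, in a feasible
schedule of the new instance, each machine has at most one job that starts at
$0$. Deleting these jobs costs at most $mw$ and leaves only original jobs on
eligible machines. The number of machines is unchanged and all numbers stay
polynomially bounded, so the claim follows from Theorem~\ref{thm:main}.
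\end{proof}

\section{W[1]-Hardness of \UElig}\label{sec:unweighted}

We now prove Theorem~\ref{thm:unweighted}, again by a reduction from \MCC. With
unit weights, idle time costs nothing by itself, and a machine may change tracks.
We stagger the tracks so that it can only change to a larger vertex, and we
repeat the list of non-edges so often that one repetition sees no change at all.

\begin{construction}\label{con:unweighted}
Let $V=\{1,\dots,N\}$, and let $f_1,\dots,f_q$ be the non-edges of $G$. We may
assume $q\ge1$, since the instance is trivial otherwise. Write this list $N$
times in a row to obtain $f_1,\dots,f_{Nq}$. For each $t\le Nq$, with
$f_t=\{u,v\}$ and $u<v$, for both $r\in\{2t-1,2t\}$, and for each $x\in V$, define
\[
  \tau_r(x)=2Nr+
  \begin{cases}
    x-u & \text{if $x$ has the color of $u$,}\\
    x-v & \text{otherwise.}
  \end{cases}
\]
There are $k$ machines and $R=2Nq-1$ \emph{rounds}. For each round
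$r\in\{1,\dots,R\}$ and each $x\in V_i$, create a job $j_r(x)$ with interval
$(\tau_r(x),\tau_{r+1}(x)]$ that is eligible on machine $i$. For each $t\le Nq$,
with $f_t=\{u,v\}$, the jobs $j_{2t-1}(u)$ and $j_{2t-1}(v)$ have the same
interval $(2N(2t-1),4Nt]$. Merge them into a single job that is eligible on both
of their machines. All weights are one, and the target weight is $W=kR$.
\end{construction}

The \emph{track} of $x$ is now $j_1(x),\dots,j_R(x)$. As before, the intervals of
a track are disjoint, and the tracks of two distinct vertices share a job if and
only if these vertices form a non-edge.

\begin{lemma}\label{lem:uforward}
If $G$ has a clique of size $k$, then the instance of
Construction~\ref{con:unweighted} has a feasible schedule with $kR$ jobs.
\end{lemma}

\begin{proof}
Assign to machine $i$ the track of the clique vertex in $V_i$. These $k$ tracks
have $R$ jobs each and share none.
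\end{proof}

\begin{lemma}\label{lem:ubackward}
If the instance of Construction~\ref{con:unweighted} has a feasible schedule with
at least $kR$ jobs, then $G$ has a clique of size $k$.
\end{lemma}

\begin{proof}
Since $|\tau_r(x)-2Nr|<N$ for all $r$ and $x$, every job of round $r$ contains
the time point $(2r+1)N$. Hence a machine processes at most one job per round. To
reach $kR$ jobs, each machine $i$ must process exactly one job $j_r(x_{i,r})$ in
each round $r$, where $x_{i,r}\in V_i$.

For $r<R$, its job of round $r$ lies before its job of round $r+1$, which means
that $\tau_{r+1}(x_{i,r})\le\tau_{r+1}(x_{i,r+1})$. As $\tau_{r+1}$ is strictly
increasing on $V_i$, we get $x_{i,r}\le x_{i,r+1}$. So machine $i$ changes its
vertex at most $|V_i|-1$ times, and there are fewer than $N$ changes in total.

For $b=1,\dots,N$, the $b$th copy of the list of non-edges occupies the rounds
$2(b-1)q+1,\dots,2bq-1$. These $N$ ranges are disjoint, so within one of them
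every machine $i$ stays with a single vertex $v_i\in V_i$. If two of
$v_1,\dots,v_k$ formed a non-edge, it would occur as some $f_t$ in this copy, and
two machines would process the merged job of round $2t-1$. This is impossible, so
$v_1,\dots,v_k$ form a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Construction~\ref{con:unweighted} takes polynomial time and produces $m=k$
machines and deadlines in $O(N^2q)$. By Lemmas~\ref{lem:uforward}
and~\ref{lem:ubackward}, it proves both hardness claims for eligible machines.
The transformation in the proof of Corollary~\ref{cor:unrelated} preserves unit
weights, so both claims extend to unrelated machines. Both problems are in NP,
with the schedule as a certificate.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One machine per color and one shared job per non-edge suffice to prove that
\Elig\ is strongly W[1]-hard with respect to $m$. Staggering and repeating the
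tracks removes the weights as well.

Both reductions have $m=k$. Consequently, an algorithm with running time
$g(m)\,|I|^{o(m)}$ on instances $I$ of any of the four problems would solve \MCC\
in $g'(k)\,|V|^{o(k)}$ time. The reduction of~\cite{HIMS22} gives this conclusion
only for the exponent $o(\sqrt m)$. We state this as an implication because the
Exponential Time Hypothesis, from which such lower bounds used to be derived, has
been reported to be false~\cite{Ope26}; see also~\cite{Mol26}. None of our
results depends on that hypothesis.

Our reductions give lower bounds only, and we have not located the problems more
precisely.

\begin{openquestion}
For which parameterized complexity class is \UElig\ complete when the parameter
is $m$?
\end{openquestion}

They also do not create a constant-factor gap between yes- and no-instances,
which suggests a second question.

\begin{openquestion}
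Can \Elig\ be approximated within a factor of $1-\varepsilon$ in
$g(m,\varepsilon)\,|I|^{O(1)}$ time?
\end{openquestion}

\end{document}
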